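# Arbitrarily slow gravitational-wave echoes from causal, radially stable stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave echoes at tens of hertz, such as those tentatively reported for GW170817, can be produced by an incompressible star close to the Buchdahl limit. That model is acausal, and surveys of causal, radially stable stars have found no counterpart. We construct one in closed form. For any mass $M$ we give a family of elastic stars with radius $R=4GM/c^2$ whose echo time is unbounded. The pressures are non-negative, the dominant energy condition holds, and all elastic waves are subluminal. We prove that every star in the family is linearly stable against radial and axial perturbations. Echoes at $72\,{\rm Hz}$ are obtained for $M=2.7M_\odot$, $R\approx16\,{\rm km}$ and a dense core of radius $\approx12\,{\rm m}$. Slow echoes therefore require neither incompressible matter nor an ultracompact surface.

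***Introduction.*** A horizonless object with a photon-sphere can return the radiation that falls into it as a train of gravitational-wave (GW) echoes [1,2]. After the tentative claim of echoes at $\approx72\,{\rm Hz}$ in GW170817 [3], Pani and Ferrari [4] showed that such a low frequency needs no structure at the horizon scale. It is reproduced by a constant-density star near the Buchdahl radius, $R=9M/4$ (we set $G=c=1$). The speed of sound in that star is infinite, and Ref. [4] suggested that slow echoes require $R<3M$ and nearly incompressible matter.

Later work supported this view. Strange stars are not compact enough to echo so slowly [5], and Urbano and Veermäe found that causal perfect fluids do not form a deep enough cavity [6]. In a numerical survey of homogeneous elastic laws, Alho et al. found that causal, radially stable stars have $M/R\lesssim0.389$ and do not echo efficiently, while the more compact ones that do echo are unstable [7] (see also Ref. [8]). Long delays are known for objects with $2m/r$ close to one [9,10], but there non-negative pressures are incompatible with the dominant energy condition [11]. The recent long-throat model of Ref. [12] satisfies the energy conditions by means of a radial tension $p_r=-\rho$, and has no matter Lagrangian with which to test stability.

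In this letter we show that causal, radially stable matter can produce arbitrarily slow echoes. For every $M$ and every $0<\epsilon\le10^{-2}$ we construct a static star with $R=4M$ and the following properties.

1. The center is regular, the density is continuous, and the pressures obey $p_r=0$ and $0\le p_t\le3\rho/4$.
2. The matter is an elastic solid with an explicit Lagrangian. At every strain it satisfies the dominant energy condition, and all its wave speeds lie strictly between $0$ and $1$.
3. All radial modes have $\omega^2>0$, and there are no growing axial modes for any multipole.
4. The echo time satisfies $\tau_{\rm echo}>8M(\epsilon^{-1/2}-\sqrt2)$.

To our knowledge these are the first stars with the first three properties and unbounded $\tau_{\rm echo}/M$. Nonradial polar and nonlinear stability are not established here.

***Echoes from stars with tangential pressure.*** We write $ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2$, with $e^{-2\Lambda}=1-2m/r$. For $p_r=0$, Einstein's equations are solved in terms of one free function $\alpha(r)$ [13]:

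$$
r\Phi'=\alpha,\quad e^{2\Lambda}=1+2\alpha,\quad m=\frac{\alpha r}{1+2\alpha},\quad \rho=\frac{\lambda m}{4\pi r^3},\quad p_t=\frac{\alpha\rho}{2}, \tag{1}
$$

where $\lambda\equiv rm'/m=1+r\alpha'/[\alpha(1+2\alpha)]$. Let $r_c=\epsilon R$, $x=r/R$ and $z=r/r_c$. We choose

$$
\alpha=\begin{cases}3z^2-\frac32z^4-\frac{\epsilon}{2}z^2(3-z^2), & r\le r_c\ \ \text{(core)},\\[2pt] \frac32-x, & r_c\le r\le R\ \ \text{(mantle)}.\end{cases} \tag{2}
$$

Both $\alpha$ and $\alpha'$ are continuous at $r_c$. At $R=4M$ both match the Schwarzschild function $\alpha=M/(r-2M)$. Everywhere $0\le\alpha\le3/2$. In the core $\alpha\ge z^2$ and $r\alpha'\ge-\epsilon z^2$, so that $\lambda\ge1-\epsilon\ge0.99$. In the mantle

$$
e^{2\Phi}=\tfrac12x^3e^{2(1-x)},\qquad e^{2\Lambda}=4-2x,\qquad 8\pi r^2\rho=\frac{(1-x)(3-x)}{(2-x)^2}. \tag{3}
$$

Thus $\rho$ is positive inside the star and vanishes at the surface, which gives property 1. For $x\ll1$, Eq. (3) approaches the singular self-similar solution of Joshi, Malafarina and Narayan [14] with $2m/r=3/4$. Here the core replaces the singularity.

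Null geodesics are governed by $b=re^{-\Phi}$, which obeys $rb'/b=1-\alpha$. In the mantle $b=4\sqrt2\,Mx^{-1/2}e^{x-1}$. There are two photon-spheres, located where $\alpha=1$. The unstable one lies inside the star at $x=1/2$, with $b_{\min}=8M/\sqrt e\approx4.85M$. The stable one lies in the core, with $b_{\max}>b(r_c)\propto\epsilon^{-1/2}$.

As in Ref. [4], the echo time is the light crossing time from the center to the unstable photon-sphere, $\tau_{\rm echo}=\int_0^{R/2}e^{\Lambda-\Phi}dr$. The mantle alone contributes

$$
\tau_{m}=\frac{8M}{e}\int_\epsilon^{1/2}\frac{e^x\sqrt{2-x}}{x^{3/2}}\,dx\ >\ \frac{16\sqrt2}{e}M\left(\epsilon^{-1/2}-\sqrt2\right), \tag{4}
$$

because $e^x\sqrt{2-x}$ is increasing. This proves property 4. Adding the core, we obtain for $\epsilon\to0$

$$
\frac{\tau_{\rm echo}}{M}=\frac{4\sqrt2}{e}\,\frac{4+\kappa}{\sqrt\epsilon}+O(1)\approx\frac{14.5}{\sqrt\epsilon}, \tag{5}
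$$

where $\kappa=\int_0^1\sqrt{1+6z^2-3z^4}\,e^{3(1-z^2)(3-z^2)/8}dz\approx2.98$. The repetition rate of the echoes is then

$$
f_{\rm echo}=\frac{1}{2\tau_{\rm echo}}\approx82\left(\frac{2.7M_\odot}{M}\right)\left(\frac{\epsilon}{10^{-3}}\right)^{1/2}{\rm Hz}. \tag{6}
$$

For $M=2.7M_\odot$, the value $72\,{\rm Hz}$ corresponds to $\epsilon\approx8\times10^{-4}$. Reference [4] quotes the angular frequency $\pi/\tau_{\rm echo}$ instead, and with that convention one needs $\epsilon\approx2\times10^{-5}$.

The delay is not confined to nearly radial rays. A ray with impact parameter $b_0$ obeys $|dt/dr|=e^{\Lambda-\Phi}(1-b_0^2/b^2)^{-1/2}$. If $b_0<b_{\min}$ it turns around only in the core, and so it spends a time longer than $2\tau_m$ inside the photon-sphere. The cross section for this process, $64\pi M^2/e$, is $87\%$ of the capture cross section of a black hole with the same mass.

***A causal elastic medium.*** A metric alone determines neither wave speeds nor stability, so we now specify the matter. In relativistic elasticity [15] a map $\phi$ assigns a material point to each event in the body, and the Lagrangian is $-\rho$.

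We identify the material space with the equilibrium star. Let $\theta^1,\theta^2,\theta^3$ be its orthonormal coframe, with $\theta^1$ radial. For each subset $S\subseteq\{1,2,3\}$, let $\sigma_S$ be the pull-back by $\phi$ of $\bigwedge_{n\in S}\theta^n$, with $\sigma_\emptyset=1$. We take

$$
\rho=\mu\,|\sigma_{123}|+\sum_S e_S\,|\sigma_S|^2. \tag{7}
$$

The norms are computed with the spacetime metric, and $\mu,e_S>0$ are fixed functions of the material point. Spherical symmetry requires $e_2=e_3$ and $e_{12}=e_{13}$. The first term describes dust. The sum is an inhomogeneous, anisotropic version of the rigid solids of Refs. [16,17].

All the forms $\sigma_S$ are orthogonal to the four-velocity. A term $|\sigma|^2$ carries no energy flux, and its stress along a unit spatial vector $n$ is $2|\iota_n\sigma|^2-|\sigma|^2$. This lies between $-|\sigma|^2$ and $|\sigma|^2$, so the dominant energy condition holds at every strain (see Ref. [18] for related Lagrangians).

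To find the wave speeds, consider a disturbance with wave covector $K=(-\omega,k)$ and spatial polarization $\psi$. It changes $d\phi$ by the rank-one term $K\otimes d\phi(\psi)$, and hence changes each $\sigma$ by exactly $K\wedge\iota_\psi\sigma$. The part of Eq. (7) quadratic in $\psi$ is $\mathcal K-\omega^2\mathcal I$, where

$$
\mathcal K=\sum_Se_S\,|k\wedge\iota_\psi\sigma_S|^2,\qquad
\mathcal I=\frac\mu2|\sigma_{123}||\psi|^2+\sum_Se_S\,|\iota_\psi\sigma_S|^2. \tag{8}
$$

The squared wave speeds are the stationary values of $\mathcal K/(k^2\mathcal I)$. The three terms in which $S$ has one element already make $\mathcal K>0$. Since $|k\wedge\beta|\le|k||\beta|$ for any spatial form $\beta$, and $\mu>0$, we also have $\mathcal K<k^2\mathcal I$. This proves property 2 for all directions, polarizations and strains.

It remains to choose the coefficients. Let $i=1$ if $1\in S$ and $i=0$ otherwise, and let $j$ be the number of tangential indices in $S$. In equilibrium $|\sigma_S|=1$, so

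$$
\rho=\mu+\sum_Se_S,\qquad p_r=\sum_S(2i-1)e_S,\qquad p_t=\sum_S(j-1)e_S. \tag{9}
$$

In terms of the equilibrium profiles $\rho$ and $\alpha$, we define two sets of coefficients:

$$
\begin{aligned}
\text{I}:&\quad (e_\emptyset,e_1,e_{23},e_{123})=\frac{\rho}{16}(3-2\alpha,\ 5-2\alpha,\ 5+2\alpha,\ 3+2\alpha),\quad\text{all others zero};\\
\text{II}:&\quad \mu=\frac\rho8,\qquad e_S=\frac{\rho}{448}(7+4\alpha)^j(7-4\alpha)^{2-j}.
\end{aligned} \tag{10}
$$

Inserted in Eq. (9), each set gives back $\rho$, $p_r=0$ and $p_t=\alpha\rho/2$. Our medium is the mixture $(1-\nu)\,\text{I}+\nu\,\text{II}$. Here $\nu(r)\in[10^{-3},1]$ is any smooth function that equals $1$ near the center and $10^{-3}$ wherever $\alpha\ge1/2$.

All coefficients of the mixture are continuous and positive inside the star. The anisotropy is $O(r^2)$ at the center, so the Lagrangian is regular there. The matter equations follow from $\nabla_aT^{ab}=0$, and therefore Eqs. (1) and (2) solve the full coupled system.

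***Linear stability.*** Although $p_r$ vanishes in equilibrium, the medium resists radial compression. Suppose that a material element is stretched by fractions $X$ radially and $\zeta$ tangentially. Then $|\sigma_S|^2$ changes by $-2(iX+j\zeta)$, and the Lagrangian perturbations are

$$
\begin{gathered}
\Delta\rho=-\rho X-2(\rho+p_t)\zeta,\qquad P\equiv\Delta p_r=-AX-2B\zeta,\\
\Delta p_t=-(B+p_t)X-2D\zeta,
\end{gathered} \tag{11}
$$

with $A=2\sum ie_S$, $B=\sum(2i-1)je_S$ and $D=\sum j(j-1)e_S$. It is convenient to define $C=4D-3\alpha(1+\alpha)\rho$. For the two sets in Eq. (10),

$$
\frac{(A,B,C)}{\rho}=\begin{cases}\left(1,\ -\frac14,\ 4-\alpha-3\alpha^2\right), & \text{I},\\[2pt] \left(\frac78,\ 0,\ \frac74-\alpha-\frac{17}{7}\alpha^2\right), & \text{II}.\end{cases} \tag{12}
$$

We derive the pulsation equation in the manner of Refs. [19,20], starting from the comoving Einstein equations [21] with anisotropic stresses. Let $s$ be the proper time of a material shell. Up to terms quadratic in the velocity, the proper radial length element is $dr/\sqrt{1-2m/r}$, and

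$$
\begin{gathered}
\frac{dm}{ds}=-4\pi r^2p_r\frac{dr}{ds},\\
\frac{(\rho+p_r)\,r}{1-2m/r}\frac{d^2r}{ds^2}=-r\frac{\partial p_r}{\partial r}+2(p_t-p_r)-(\rho+p_r)\frac{m+4\pi r^3p_r}{r-2m}.
\end{gathered} \tag{13}
$$

Consider a displacement $\xi=e^{\Phi}\chi(r)e^{-i\omega t}$. Since $p_r=0$ in the background, $\Delta m=0$. Hence $\zeta=\xi/r$ and $X=\xi'-\alpha\xi/r=e^\Phi\chi'$, where we omit the time factor. The last fraction in Eq. (13) changes by $-\alpha(1+2\alpha)\zeta+4\pi r^2e^{2\Lambda}P$. Using Eq. (11) and the identity $4\pi r^2e^{2\Lambda}\rho=\alpha+r\Lambda'$, we find

$$
\omega^2\rho\,e^{2\Lambda-2\Phi}r\xi=rP'+(2+2\alpha+r\Lambda')P+2BX+C\zeta. \tag{14}
$$

This is a Sturm-Liouville problem, with $\chi$ regular and $P=0$ at the surface. We multiply by $re^{2\Phi+\Lambda}\chi$ and integrate by parts. With $w=\rho e^{3\Phi+\Lambda}$, the result is

$$
\omega^2\int_0^Rw\,b^2e^{2\Lambda}\chi^2dr=Q\equiv\int_0^R\frac{w}{\rho}\left(Ar^2\chi'^2+4Br\chi\chi'+C\chi^2\right)dr. \tag{15}
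$$

As a check, a cluster of particles on circular orbits has $A=B=0$ and $D=\rho\alpha(1-\alpha/4)$. Then $C=\rho\alpha(1-4\alpha)$, which gives the familiar stability condition $r>6m$.

In our stars $C$ is negative over most of the range of $\log r$, so the sign of $Q$ is not evident. To determine it we introduce the multiplier

$$
\gamma=\begin{cases}\dfrac{21\alpha}{20\lambda}, & \text{core},\\[6pt] \dfrac{(1-x)(10-3x)}{6}, & \text{mantle}.\end{cases} \tag{16}
$$

It satisfies $0\le\gamma\le5/3$ and vanishes at the surface. At $r_c$ it jumps upward, from a value below $1.6$ to a value above $1.64$. The sum of the integrals of $(rw\gamma\chi^2)'$ over the core and the mantle is therefore non-positive, and adding it to $Q$ gives a lower bound.

The resulting integrand is a mixture of the integrands for sets I and II. Completing the square in $\chi'$ in each of them, we obtain

$$
Q\ge\int_0^Rw\left[(1-\nu)\mathcal R_{\rm I}+\nu\mathcal R_{\rm II}\right]\chi^2dr,\qquad
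\mathcal R=\frac C\rho+\frac{(rw\gamma)'}{w}-\frac{(2B+\gamma\rho)^2}{A\rho}. \tag{17}
$$

By Eq. (12),

$$
\mathcal R_{\rm II}\ge\mathcal R_{\rm I}-\left(2+\gamma+\gamma^2/7\right). \tag{18}
$$

We now bound $\mathcal R_{\rm I}$ in the two regions.

In the core $rw\gamma\propto\alpha mr^{-2}e^{3\Phi+\Lambda}$. By Eq. (1), its logarithmic derivative with respect to $\log r$ is $\lambda(2+3\alpha)-3$. Since $\lambda\ge0.99$ implies $\gamma\le35\alpha/33$, we have

$$
\mathcal R_{\rm I}=\frac{15}{4}+\frac{11}{10}\alpha+\frac{3}{20}\alpha^2-2\gamma-\gamma^2\ \ge\ 3.75-1.022\,\alpha-0.975\,\alpha^2\ >\ \frac1{100}. \tag{19}
$$

In the mantle $w\propto x^{5/2}e^{-3x}(1-x)(3-x)(2-x)^{-3/2}$, so that

$$
\frac{(rw)'}{w}=\frac72-3x-\frac{x}{1-x}+\delta,\qquad \delta=\frac{3x}{2(2-x)}-\frac{x}{3-x}\ge\frac{5x}{12}+\frac{x^2}{4}. \tag{20}
$$

The inequality holds because the Taylor series $\delta=5x/12+19x^2/72+\dots$ has positive coefficients. Substituting in Eq. (17),

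$$
\begin{aligned}
\mathcal R_{\rm I}&=-\frac92+\frac{37x}{6}-\frac{3x^2}{2}+\gamma\left(\frac{17-5x-3x^2}{6}+\delta\right)\\
&\ge\frac{(4-7x)^2+x\,(8-20x+24x^2-9x^3)}{72}.
\end{aligned} \tag{21}
$$

For $0\le x\le1$ the cubic is at least $8-20x+15x^2\ge4/3$. Moreover $(4-7x)^2+4x/3\ge332/441$. Hence $\mathcal R_{\rm I}>1/100$ in the mantle as well.

Where $\alpha\ge1/2$ we have $\nu=10^{-3}$, and the term subtracted in Eq. (18) is smaller than $5$. The square bracket in Eq. (17) then exceeds $1/200$. The region $\alpha<1/2$ lies in the core. There $\mathcal R_{\rm I}>2.9$ and the subtracted term is smaller than $2.6$, so the same bound holds for any $\nu$. Since $e^{2\Lambda}\le4$, every radial mode obeys

$$
\omega^2\ge\frac{1}{800\,b_{\max}^2}>0. \tag{22}
$$

The axial sector is simpler (see Ref. [22] for the general formalism). By spherical symmetry it suffices to consider axisymmetric perturbations. In a gauge where $\phi$ is unperturbed, they amount to replacing $d\varphi$ by $d\varphi+\mathcal A$ in the metric, where $\mathcal A$ is a one-form in $(t,r,\vartheta)$.

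Let $\varpi=r\sin\vartheta$ and $F=d\mathcal A$, and let $h_0,h_1,h_2$ be the orthonormal components of $\varpi\mathcal A$. The volume element is unchanged, and the Ricci scalar changes by $-\varpi^2F_{ab}F^{ab}/4$. For each $S$ containing the index $3$, $|\sigma_S|^2$ becomes $1-h_0^2+\sum_{n\notin S}h_n^2$, and the other terms are unchanged. The quadratic Lagrangian is thus

$$
-\frac{\varpi^2}{64\pi}F_{ab}F^{ab}+\frac{\rho+p_t}{2}h_0^2-(e_3+e_{23})h_1^2-(e_3+e_{13})h_2^2. \tag{23}
$$

It has the Proca form. Its conserved energy is a sum of squares with positive coefficients, and vanishes only for pure gauge perturbations. A growing mode would need to have zero energy, so none exists. This completes the proof of property 3.

***Discussion.*** The long delay and the stability have different origins. The delay arises because $p_t>\rho/2$, or equivalently $\alpha>1$, makes $b$ grow as a power law toward the center. It accumulates over many decades in radius while $2m/r$ never exceeds $3/4$. The cavity is also deep: the eikonal trapped modes, with $\omega\approx\ell/b_{\max}$ [23], scale as $\epsilon^{1/2}$ like the repetition rate.

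Stability comes from the elastic response. Deep in the mantle $w\propto r^{5/2}$. For set I and perturbations supported there, Hardy's inequality bounds $Q/\int w\chi^2dr$ from below by $\frac{49}{16}+\frac74-\frac{17}{4}=\frac9{16}$. The three terms come from $A$, $B$ and $C$, respectively. The margin is the same at every scale, so extending the mantle inward never exhausts it. The negative value of $B$, which corresponds to a negative Poisson ratio, is essential for this balance. Both pressures nevertheless increase under a uniform compression.

These stars do not contradict Refs. [6,7], which concern perfect fluids and homogeneous solids. They show that the absence of slow echoes found there does not follow from causality, the energy conditions and radial stability. They also show that limits on the compactness do not limit the echo time, since $M/R=1/4$ is typical of a heavy ordinary neutron star.

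The model remains exotic. Its elastic coefficients vary with depth in a prescribed way, and we propose neither a microscopic realization nor a formation channel. For $M=2.7M_\odot$ and $f_{\rm echo}=72\,{\rm Hz}$, the core has a radius of about $12\,{\rm m}$, a mass of about $3\times10^{-3}M_\odot$, and a central density $9/(4\pi r_c^2)\approx6\times10^{21}\,{\rm g/cm^3}$. This is far above nuclear density, although far below the Planck density. We use the unconfirmed signal of Ref. [3] only as a benchmark.

Echo amplitudes at finite wavelength will depend on the coupling of GWs to shear waves, which is described by Eq. (23) in the axial sector. The main open question is stability against nonradial polar perturbations. As for any object with a stable photon-sphere, nonlinear instabilities are also possible [23,24].

In summary, general relativity admits causal, radially stable stars with non-negative pressures and arbitrarily low echo frequency, at fixed mass and radius. A detection of slow echoes would not by itself imply near-horizon physics, superluminal matter, or a surface inside $r=3M$.
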